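\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\tn}{{\tilde n}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ik}{\operatorname{Ik}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
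\newtheorem{rem}[df]{Remark}
\numberwithin{equation}{section}

\title[The Siegel--Weil formula over function fields]{On the Regularized Siegel--Weil Formula and the Rallis Inner Product Formula over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the regularized Siegel--Weil formula, with its first and second term identities, for orthogonal-symplectic and unitary dual pairs over a global function field of odd characteristic. We deduce the Rallis inner product formula for first occurrences and a local-global criterion for the non-vanishing of theta lifts.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Siegel--Weil formula expresses the integral of a theta function through a Siegel Eisenstein series. Over number fields, Weil \cite{Weil65} proved it when the Eisenstein series converges. Kudla and Rallis \cite{KR88} reached the range where the theta integral converges. In \cite{KR94} they regularized the divergent integrals and proved the first term identity; see also \cite{Ike96,Ich01,Ich04}. Gan, Qiu and Takeda \cite{GQT14} proved the second term identity. Together with the doubling method \cite{GPSR87}, these results give the Rallis inner product formula and a criterion for the non-vanishing of theta lifts \cite{Yam14,GQT14}.

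Much less is known over function fields. Haris \cite{Haris74} and Xiong \cite{Xio18} proved the formula in the range where the Eisenstein series converges. Wei \cite{Wei15} proved it for anisotropic quadratic spaces of even dimension, and this dimension is at most $4$. Feng, Yun and Zhang \cite{FYZ24} treat the non-singular Fourier coefficients, with all their central derivatives, for unramified unitary groups. As far as we know, neither the regularized formula nor the inner product formula for general first occurrences has been available. We prove both in this paper.

Let us describe the result. Let $F$ be a global function field of odd characteristic. Let $V$ be a quadratic, hermitian or symplectic space of dimension $m$ and Witt index $r$, and put $\epsilon_0=1,0,-1$ respectively. To a Schwartz function $\phi$ on $V(\A)^n$ one attaches a theta integral $\cI_V(\phi)$ and an Eisenstein series $\cE(s,\Phi_\phi)$. They live on $\Sp_{2n}$ (or its double cover), $\mathrm U(n,n)$ or $\mathrm O(n,n)$. Put $k=m-n-\epsilon_0$. Theorem \ref{main} says the following.
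\begin{itemize}
\item If $k=0$ and $V$ is not the split binary quadratic space, then $\cE(0,\Phi_\phi)=2\cI_V(\phi)$.
\item If $k>r$, then $\cE(k/2,\Phi_\phi)=\cI_V(\phi)$.
\item If $1\le k\le r$, then $\cE(s,\Phi_\phi)$ has at most a simple pole at $k/2$. Its residue is an explicit multiple of a regularized theta integral for the space of dimension $m-2k$ in the Witt tower of $V$. Its next Laurent coefficient is given by a truncated theta integral for $V$.
\end{itemize}
The last formula is an equality of automorphic forms, whereas the second term identity of \cite{GQT14}, which uses another regularization, is stated modulo the space of residues.

The paper is organized as follows. In \S\ref{groups} and \S\ref{thetaint} we fix notation and regularize the theta integral. We use the Bernstein centre in the way that Ichino \cite{Ich01,Ich04} uses Hecke operators. In \S\ref{local} we prove the facts on degenerate principal series that we need. In characteristic zero they are due to Kudla--Rallis \cite{KR92}, Kudla--Sweet \cite{KS97}, Sweet and Yamana \cite{Yam11}. We state the main theorem in \S\ref{statement} and prove it in \S\ref{proof} and \S\ref{calc}. The comparison of non-singular Fourier coefficients is the method of Rallis \cite{Ral87} and Kudla--Rallis \cite{KR88}. The idea of descending from $k=0$ by constant terms is that of \cite{GT11,GQT14}. We descend in one step, and separate the terms by letting the centre of the Levi subgroup tend to infinity.

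In \S\ref{appl} we derive the Rallis inner product formula (Theorem \ref{rallis}) and the non-vanishing criterion (Theorem \ref{criterion}).

\section{Classical groups and the Weil representation}\label{groups}

Let $F$ be a global function field of odd characteristic, $\A$ its adele ring, and $\psi$ a non-trivial character of $\A/F$. We write $[G]=G(F)\backslash G(\A)$. Adelic vector spaces and unipotent groups carry Tamagawa measures.

\subsection{Spaces}
Let $V$ be a non-degenerate $\epsilon$-hermitian space over $E$, in one of three cases:
\[
\begin{array}{l|cccc}
 & E & \epsilon & \epsilon_0 & G_n\\ \hline
\text{quadratic} & F & 1 & 1 & \Sp_{2n}\\
\text{hermitian} & \text{a quadratic extension of }F & 1 & 0 & \mathrm U(n,n)\\
\text{symplectic} & F & -1 & -1 & \mathrm O(n,n)
\end{array}
\]
Let $m$ be its dimension, $r$ its Witt index, $H$ its isometry group and $H^\circ$ the identity component of $H$. We denote the hyperbolic plane by $\HH$. For $n\ge1$ put
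\[
d(n)=n+\epsilon_0,\qquad k=m-d(n),\qquad s_0=k/2 .
\]
For an invertible matrix $a$ over $\A_E$, let $|a|$ be the idele norm over $E$ of $\det a$.

For a totally isotropic subspace $X\subset V$, put $V_X=X^\perp/X$ and let $H_X$ be its isometry group. The stabilizer $P_X$ of $X$ has Levi quotient $\GL(X)\times H_X$. Its modulus character is $|\alpha|^{m-\dim X-\epsilon_0}$ for $\alpha\in\GL(X)$. Fix a compact open subgroup $K=\prod K_v$ of $H(\A)$ such that $H(\A)=P_X(\A)K$ for all $X$. Once $X$ is chosen, we extend $|\alpha|$ to a right $K$-invariant function $|\alpha(h)|$ on $H(\A)$.

Let $\Her_n$ be the space of $\epsilon$-hermitian $n\times n$ matrices. The Gram matrix of $x\in V^n$ is $(x,x)\in\Her_n$. We identify a matrix with the space that it defines. We call $\beta\in\Her_n$ \emph{generic} if its rank is maximal. This rank is $n$, except when $V$ is symplectic and $n$ is odd. We call that the \emph{odd case}; there the rank is $n-1$.

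\subsection{The Weil representation}
If $V$ is quadratic of odd dimension, the local and adelic points of $G_n$ are understood to be the metaplectic double covers. Let $P=MN$ be the Siegel parabolic subgroup of $G_n$, with elements $\bm(a)$ and $\bn(b)$. Let $w_j$ be the standard Weyl element which reverses the last $j$ coordinates. The Weil representation of $G_n(\A)\times H(\A)$ on $\cS(V(\A)^n)$ satisfies
\begin{align*}
\omega(h)\phi(x)&=\phi(h^{-1}x), & \omega(\bm(a))\phi(x)&=\chi(a)|a|^{m/2}\phi(xa),\\
\omega(\bn(b))\phi(x)&=\psi(\langle b,(x,x)\rangle)\phi(x), & \omega(w_n)\phi(0)&=\int\phi(x)\,dx .
\end{align*}
Here $\langle\ ,\ \rangle$ is the trace pairing. The unitary automorphic character $\chi$ of $M(\A)$ is taken to be the same for the whole Witt tower of $V$. The same formulas hold locally, except that the last contains a Weil index $\gamma_v$, and $\prod_v\gamma_v=1$. See \cite{MVW87,Xio18}.

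Let $Q_j\subset G_n$ be the standard parabolic subgroup with Levi factor $\GL_j\times G_{n-j}$, and let $U_j$ be its unipotent radical. Write $(x,y)\in V^j\times V^{n-j}$. Then $\GL_j$ acts on the variable $x$ and $G_{n-j}$ on the variable $y$. The group $U_j$ is generated by the substitutions $y\mapsto y+xc$ and by the $\bn(b)$ whose lower right block of size $n-j$ is zero.

For totally isotropic $X$, the Ikeda map \cite{Ike96} is
\[
\Ik_X\phi(y)=\int_{X(\A)^n}\phi(y+u)\,du,\qquad y\in V_X(\A)^n .
\]
It is $G_n(\A)$-equivariant. If $p\in P_X(\A)$ has image $(\alpha,h')$, then $\Ik_X(\omega(p)\phi)=|\alpha|^n\omega(h')\Ik_X\phi$. We put
\[
\theta_X(g,h,\phi)=\sum_{y\in V_X(F)^n}\Ik_X(\omega(g,h)\phi)(y).
\]
For $X=0$ this is the theta function $\theta(g,h,\phi)$.

\subsection{Eisenstein series}
Put $I_n(s)=\Ind_P^{G_n}(\chi|\cdot|^s)$, with normalized induction. A section is \emph{standard} if its restriction to the standard maximal compact subgroup $K_n\subset G_n(\A)$ does not depend on $s$. A \emph{holomorphic} section is a finite combination of standard sections with holomorphic coefficients. Let $\Phi_\phi$ be the standard section with $\Phi_\phi(s_0)(g)=\omega(g)\phi(0)$. For $\Re s\gg0$ put
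\[
\cE(g,s,\Phi)=\sum_{\gamma\in P(F)\backslash G_n(F)}\Phi(s)(\gamma g),\qquad
M(s)\Phi(g)=\int_{N(\A)}\Phi(s)(w_nug)\,du .
\]
We use the following facts \cite[IV.1, VI.2.1]{MW95}, applied to the identity component in the case of $\mathrm O(n,n)$. Both expressions continue meromorphically, both are holomorphic at $s=0$, and
\begin{equation}\label{fe}
\cE(g,s,\Phi)=\cE(g,-s,M(s)\Phi).
\end{equation}

\section{Theta integrals and their regularization}\label{thetaint}

\subsection{Behaviour at the cusps}

\begin{lem}\label{cusp}
Suppose that $r\ge1$, and let $X$ be an isotropic line.
\begin{enumerate}
\item For every $c$, the image of $\{h:|\alpha(h)|>c\}$ has compact complement in $[H]$.
\item For fixed $g$ and $\phi$, we have $\theta(g,h,\phi)=\theta_X(g,h,\phi)$ when $|\alpha(h)|$ is large.
\item If $k>r$, then $\theta(g,\cdot,\phi)$ is integrable on $[H]$.
\end{enumerate}
\end{lem}

\begin{proof}
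By reduction theory \cite{Har69}, $[H]$ is covered by a Siegel set on which $|t_1/t_2|,\dots,|t_{r-1}/t_r|,|t_r|$ are bounded below. Here $t_1,\dots,t_r$ are the torus coordinates, and $|t_1|=|\alpha(h)|$. For a split even orthogonal group we use a rational reflection to bound $|t_r|$. This gives (1).

Poisson summation along $X^n$ writes $\theta$ as a sum of terms indexed by $w\in E^{2n}$; this is the mixed model. The term $w=0$ is $\theta_X$. Any other term vanishes unless $\alpha(h)w$ lies in a compact set depending only on $g$ and $\phi$. The product formula gives (2).

On the Siegel set, $\theta$ is $O(\prod|t_i|^n)$ and the measure has density $\prod|t_i|^{-(m+1-2i-\epsilon_0)}$. The sum of the first $j$ exponents of the product is $j(j-k)$. This is negative for $1\le j\le r<k$, which gives (3).
\end{proof}

If $r=0$, then $[H]$ is compact.

\subsection{Regularization}
Fix a place $v_0$ at which $E$ is a field. Let $\mathfrak z_1$ be the set of elements of the Bernstein centre of $H(F_{v_0})$ that act as $1$ on the trivial representation.

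\begin{df}
Let $\xi$ be a function on $[H]$, invariant under an open subgroup. We call $\xi$ \emph{regularizable} if $z\xi$ is integrable for some $z\in\mathfrak z_1$. We then put $\int^*_{[H]}\xi\,dh=\int_{[H]}z\xi\,dh$.
\end{df}

If $\xi$ is integrable, then $\int z\xi=\int\xi$. Hence $\int^*$ is independent of $z$. It is linear and $H(\A)$-invariant, and it extends the integral.

\begin{lem}\label{hecke}
Suppose that $k\le0$ and $r\ge1$. Put $e=n-\frac12(m-1-\epsilon_0)$. There is $z\in\mathfrak z_1$ which annihilates every representation parabolically induced from a smooth representation of a Levi subgroup in which some factor $\GL_1(E_{v_0})$ acts by $|\cdot|^e$. For such $z$ and every isotropic line $X$, we have $\Ik_X(\omega(h)z\phi)=0$ for all $h$ and $\phi$. Moreover, $\theta(g,\cdot,z\phi)$ has compact support.
\end{lem}

\begin{proof}
Let $q$ be the residue cardinality of $E_{v_0}$. The unramified principal series of $H^\circ(F_{v_0})$ are parametrized by exponents $(s_i)$. By \cite{Ber84}, there is an element of the centre which acts on them by
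\[
\prod_i(q^{s_i}+q^{-s_i}-q^e-q^{-e})
\]
and acts by zero on the other components. It commutes with $H(F_{v_0})$ and annihilates the representations in question. The exponents of the trivial representation satisfy $|s_i|\le\frac12(m-1-\epsilon_0)<e$. So a multiple $z$ of this element lies in $\mathfrak z_1$.

The function $h\mapsto\Ik_X(\omega(h)\phi)$ belongs to a representation induced from $P_X$ with normalized exponent $e$. It therefore vanishes when $\phi$ is replaced by $z\phi$. The last claim follows from Lemma \ref{cusp}.
\end{proof}

Thus, if $k\le0$ or $k>r$, we may define
\[
\cI_V(\phi)(g)=\int^*_{[H]}\theta(g,h,\phi)\,dh .
\]
The map $\cI_V$ is $G_n(\A)$-equivariant and $H(\A)$-invariant.

\section{Degenerate principal series}\label{local}

In this section we work at one place and drop it from the notation. In the hermitian case, $E$ may be $F\times F$. Let $\Omega_n(V)$ be the space of $H$-coinvariants of $\cS(V^n)$, and let $R_n(V)\subset I_n(s_0)$ be its image under $\phi\mapsto\Phi_\phi(s_0)$. If $E$ is a field, then $\Omega_n(V)\cong R_n(V)$ by a theorem of Rallis \cite[Ch.~3, IV.7]{MVW87}.

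For a smooth representation $\tau$ of $G_n$, let $\tau_\beta$ be its largest quotient on which $\bn(b)$ acts by $\psi(\langle b,\beta\rangle)$. This is an exact functor of $\tau$. We call $\tau$ \emph{singular} if $\tau_\beta=0$ for all generic $\beta$. A \emph{constituent} is an irreducible subquotient.

\subsection{Degenerate Whittaker functionals}\label{whit}
For generic $\beta$, put
\[
W_\beta(s,\Phi)=\int_\Lambda\Phi(s)(w_n\bn(b))\psi(-\langle b,\beta\rangle)\,db,
\]
where $\Lambda$ is a large lattice. The function $b\mapsto\Phi(s)(w_n\bn(b))$ is invariant under an open subgroup of $\GL_n(E)$ that does not depend on $s$. The orbit of $\beta$ under this subgroup is open, so the Fourier transform of the function is constant near $\beta$. Hence the integral is independent of large $\Lambda$, uniformly in $s$; compare \cite{Kar79}. For standard $\Phi$ it is a Laurent polynomial in $q^{-s}$, where $q$ is the residue cardinality.

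The map $x\mapsto(x,x)$ is submersive over $\beta$. Let $O_\beta(\phi)$ be the integral of $\phi$ over the fibre for the quotient measure. Fourier inversion gives
\begin{equation}\label{lsw}
W_\beta(s_0,\Phi_\phi)=\gamma\, O_\beta(\phi).
\end{equation}
So $W_\beta$ is non-zero on $R_n(V)$ if and only if $V$ represents $\beta$.

In the odd case we may take $\beta=\diag(0,\beta_0)$, and we also put $W'_\beta(s,\Phi)=W_{\beta_0}(s+\frac12,\Phi|_{G_{n-1}})$. Up to non-zero constants, $W_\beta(s_0,\Phi_\phi)$ and $W'_\beta(s_0,\Phi_\phi)$ are then the integrals over $\{x':(x',x')=\beta_0\}$ of
\begin{equation}\label{odd}
\int_{x'^\perp}\phi(x_1,x')\,dx_1\qquad\text{and}\qquad\phi(0,x').
\end{equation}
Since $\dim x'^\perp=k$, these functionals on $R_n(V)$ are proportional if $k=0$ and independent if $k>0$.

An $N$-orbit in $P\backslash G_n$ contributes to $I_n(s)_\beta$ only if the character defined by $\beta$ is trivial on its stabilizer. For generic $\beta$ this happens only for the orbit of $w_n$ and, in the odd case, that of $w_{n-1}$. Hence
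\begin{equation}\label{bruhat}
\dim I_n(s)_\beta\le 2\ \text{ in the odd case},\qquad \dim I_n(s)_\beta\le1\ \text{ otherwise}.
\end{equation}

\subsection{Singular constituents}

\begin{lem}\label{sing}
Suppose that $E$ is a field. Then $\Omega_n(V)$ has at most one singular constituent, counted with multiplicity. If it has one, then $k<0$ or $1\le k\le r$.
\end{lem}

\begin{proof}
Let $\tau$ be a singular constituent. Choose $\beta=\diag(\beta_0,0)$ of the largest rank $l$ with $\tau_\beta\ne0$, where $\beta_0$ is non-degenerate. Put $n'=n-l$. Then $n'\ge1$, and $n'\ge2$ in the symplectic case.

For a smooth representation $\tau'$, take the $\beta_0$-coinvariants under the subgroup $\Her_l$ of $U_l$. They form a representation of a Heisenberg group. By the Stone--von Neumann theorem, they are the tensor product of the Weil representation for the space $\beta_0$ with a smooth representation $J(\tau')$ of $G_{n'}$ or its cover. The functor $J$ is exact, and
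\[
J(\tau')_{\beta_1}=\tau'_{\diag(\beta_0,\beta_1)} .
\]
For $\cS(V^n)$, these coinvariants are $\cS(\{x\in V^l:(x,x)=\beta_0\}\times V^{n'})$, and $H$ is transitive on the set of such $x$. Hence $V=\beta_0\oplus V_1$ and
\begin{equation}\label{FJ}
J(\Omega_n(V))=\Omega_{n'}(V_1).
\end{equation}
The pair $(V_1,n')$ has the same $k$ as $(V,n)$. Put $m_1=\dim V_1$.

By maximality of $l$, the Siegel unipotent radical $N'$ of $G_{n'}$ acts trivially on $J(\tau)\ne0$. So does its normal closure. This closure is the whole group in the quadratic case, contains the special unitary group in the hermitian case, and contains the spinor kernel in the symplectic case. A constituent of $J(\tau)$ therefore gives a unitary character of $\GL_{n'}(E)$ occurring in the unnormalized Jacquet module $\Omega_{n'}(V_1)_{N'}$.

We filter this module by the rank $j$ of the $x\in V_1^{n'}$ with $(x,x)=0$. The isotropic $j$-frames form one orbit of the isometry group of $V_1$, and $a\in\GL_j$ multiplies its invariant measure by $|a|^{m_1-j-\epsilon_0}$. So the $j$-th piece is a quotient of the representation of $\GL_{n'}$ induced, without normalization, from the character
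\[
\chi(a_1)\chi(a_2)\,|a_1|^{m_1/2}|a_2|^{j+\epsilon_0-m_1/2}
\]
of $\GL_{n'-j}\times\GL_j$. Here $\chi$ is the character attached to $V_1$. Put $\rho=d(n')/2>0$. After normalization and a common shift by $(n'-1)/2$, the real exponents of this representation are
\[
\{s_0+i:0\le i<n'-j\}\cup\{-s_0+i:0\le i<j\}.
\]
Those of a unitary character are $\{-\rho+i:0\le i<n'\}$. Note that $s_0\ge-\rho$, with equality only if $V_1=0$. Thus the two multisets agree only in these cases:
\begin{itemize}
\item $j=0$ and $V_1=0$;
\item $j=n'$ and $s_0=\rho$;
\item $0<j<n'$, $s_0=\rho$ and $j=2\rho$.
\end{itemize}
In the first case $k=-d(n')<0$. In the others $k=d(n')\ge1$ and $m_1=2k$. The third case occurs only for symplectic $V$. The second requires an isotropic subspace of dimension $n'$, so it occurs only for quadratic or hermitian $V$. In both, $V_1\cong\HH^k$; for quadratic $V$ we use that $\chi$ must be trivial. Hence $k\le r$.

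At most one $j$ occurs, and its exponents are distinct. So the Jacquet module contains at most one unitary character, with multiplicity one. The class of $\beta_0$ is determined by $V$, by Witt cancellation. The exactness of $J$ now gives the first claim.
\end{proof}

When $V$ has a totally isotropic subspace $X$ of dimension $k\ge1$, we put
\begin{equation}\label{prime}
V'=V_X,\qquad \phi'=\int_K\Ik_X(\omega(\kappa)\phi)\,d\kappa,
\end{equation}
where $K$ has volume $1$. We use this notation both locally and globally. Note that $\dim V'=d(n)-k$ and that the modulus character of $P_X$ is $|\alpha|^n$.

\begin{lem}\label{irred}
\begin{enumerate}
\item If $k<0$, then $\Omega_n(V)$ is irreducible.
\item In the situation of \eqref{prime}, the map $\phi\mapsto\phi'$ induces a surjection $\Omega_n(V)\to\Omega_n(V')$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $E$ be a field. If $\Omega_n(V)_\beta\ne0$, then $V$ represents $\beta$. So $\Omega_n(V)$ is singular and Lemma \ref{sing} applies, unless $V$ is quadratic and $m=n$. In that case the proof of Lemma \ref{sing} shows that there is no singular constituent. The only generic $\beta$ represented by $V$ is $V$ itself, and $\dim\Omega_n(V)_\beta=1$. So $\Omega_n(V)$ is again irreducible.

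Let $E=F\times F$. A partial Fourier transform identifies $\cS(V^n)$ with $\cS(\mathrm M_{m\times2n}(F))$, on which $h\in\GL_m(F)$ acts by $|\det h|^{-n}\phi(h^{-1}x)$. For $j<m$, the semi-invariant measure on an orbit of rank $j$ has character $|\det h|^j$, and $j\ne n$. So only the matrices of rank $m$ contribute to the coinvariants. They give a representation of $\GL_{2n}(F)$ induced from a unitary character, which is irreducible by \cite[Theorem 4.2]{Zel80}.

(2) The class of $\Ik_X(\omega(h)\phi)$ in $\Omega_n(V')$ transforms under $P_X$ by its modulus character. So the class of $\phi'$ is an $H$-invariant function of $\phi$. If $\phi\ge0$ and $\phi(0)>0$, then $\phi'(0)>0$, so the map is non-zero. Now apply (1) to $V'$.
\end{proof}

\subsection{The companion space}
In the quadratic case, let $V^-$ be the other space with the dimension and discriminant of $V$. In the hermitian case, let $V^-$ be the other space of dimension $m$. If there is no such space, put $R_n(V^-)=0$. In the symplectic case, $V^-$ denotes $V$ with its Weil representation twisted by the determinant of the orthogonal group. Thus $R_n(V^-)=R_n(V)\cdot\det$, and the results above apply after twisting.

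\begin{lem}\label{struct}
Suppose that $k\ge0$.
\begin{enumerate}
\item $I_n(s_0)=R_n(V)+R_n(V^-)$. If $k=0$, the two summands have no common constituent.
\item If $R_n(V)\ne I_n(s_0)$, then $E$ is a field, $V^-=V''\oplus\HH^k$ for some $V''$, and $I_n(s_0)/R_n(V)\cong\Omega_n(V'')$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k=0$. Then $I_n(0)$ is unitary, and $b\mapsto\Phi(w_n\bn(b))$ is square integrable. Its Fourier transform is $W_\beta(0,\Phi)$ on the generic set, which has full measure. So $I_n(0)$ has no non-zero singular subrepresentation.

For quadratic or hermitian $V$, each generic $\beta$ is represented by exactly one of $V$ and $V^-$. By \eqref{lsw} and \eqref{bruhat}, the orthogonal complement of $R_n(V)+R_n(V^-)$ is singular, hence zero. A common constituent would also be singular.

For symplectic $V$ we are in the odd case. We have $W_\beta=cW'_\beta\ne0$ on $R_n(V)$, and $W_\beta=-cW'_\beta$ on $R_n(V^-)$. So the complement is again zero. The functor $J$ attached to $\beta_0$ kills no constituent. By \eqref{FJ} it sends the two summands to different characters of $\mathrm O(1,1)$, so they have no common constituent. This proves the lemma for $k=0$.

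Let $k\ge1$. Restriction to $G_n$ maps $I_{n+k}(0)$ onto $I_n(s_0)$, and $R_{n+k}(V)$ onto $R_n(V)$, and likewise for $V^-$. This gives (1). Thus $\tau=I_n(s_0)/R_n(V)$ is a quotient of $\Omega_n(V^-)$. Suppose that $\tau\neq0$.

Unless $V$ is quadratic and $k=1$, the space $V$ represents every generic $\beta$, and $\tau$ is singular by \S\ref{whit}. By Lemma \ref{sing}, $V''$ exists and $\tau$ is the unique singular constituent of $\Omega_n(V^-)$. By Lemma \ref{irred}, this constituent is $\Omega_n(V'')$.

If $V$ is quadratic and $k=1$, then $\Omega_n(V^-)$ has no singular constituent, because $d(n')\ge2$ in the proof of Lemma \ref{sing}. A generic $\beta$ not represented by $V$ satisfies $V^-\cong\beta\oplus\HH$. So $V''$ exists, and every constituent of $\tau$ has non-zero $\beta$-coinvariants for $\beta=V''$. Since $\dim\Omega_n(V^-)_\beta=1$, there is only one such constituent, namely $\Omega_n(V'')$.
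\end{proof}

\section{Statement of the main theorem}\label{statement}

\subsection{Normalizations}\label{norm}
We return to the global setting. Assume that $k\ge0$ and that $V$ is not the split binary quadratic space; the latter could occur only for $n=1$, $k=0$. We give $[H]$ volume $1$.

Suppose that $1\le k\le r$. Choose $X$ and $V'$ as in \eqref{prime}, and put $H'=H_X$. We normalize the Haar measure $dh'$ on $H'(\A)$ by the Iwasawa formula
\begin{equation}\label{iwasawa}
dh=|\alpha|^{-n}\,du\,d\alpha\,dh'\,d\kappa .
\end{equation}
Here $u$ runs over the unipotent radical of $P_X$, and a maximal compact subgroup of $\GL(X)(\A)$ has volume $1$. We use $dh'$ to define $\cI_{V'}$. With $\zeta_E$ the zeta function of $E$, put
\[
\zeta_k^*=-\Res_{\sigma=0}\prod_{i=0}^{k-1}\zeta_E(\sigma-i)>0 .
\]

Fix $\eta\in\cS(V(\A)^k)$ with $\eta(0)=1$. For $a\in\GL_k(\A_E)$, define the \emph{truncated theta function}
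\[
\theta^a(g,h,\phi)=\sum_{x\in V(F)^k,\ (x,x)=0}\eta(h^{-1}xa)\,\theta_{\langle x\rangle}(g,h,\phi),
\]
where $\langle x\rangle$ is the span of the entries of $x$. The sum is finite. Let $t\in\A_E^\times$, regarded as a scalar matrix, and let $|t|$ be its idele norm. On any compact set of $h$, the function $\theta^t$ equals $\theta$ once $|t|$ is large.

Finally, consider the section $\Phi_{\eta\otimes\phi}$ of $I_{n+k}(s)$. Let $\Psi_{\eta,\phi}$ be the standard section of $I_n(s)$ given on $K_n$ by
\[
\frac{d}{ds}\Big|_{s=0}M(s)\Phi_{\eta\otimes\phi},
\]
where $M(s)$ is the intertwining operator of $G_{n+k}$.

\subsection{Main theorem}

\begin{thm}[Main]\label{main}
Let $\phi\in\cS(V(\A)^n)$.
\begin{enumerate}
\item (central point) If $k=0$, then $\cE(0,\Phi_\phi)=2\,\cI_V(\phi)$.
\item (convergent range) If $k>r$, then $\cE(s,\Phi_\phi)$ is holomorphic at $s_0$, and $\cE(s_0,\Phi_\phi)=\cI_V(\phi)$.
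\item (first term identity) If $1\le k\le r$, then
\[
\cE(s,\Phi_\phi)=\frac{A_{-1}(\phi)}{s-s_0}+A_0(\phi)+O(s-s_0),\qquad A_{-1}(\phi)=\zeta_k^*\,\cI_{V'}(\phi').
\]
The functions $\phi'$ represent all $H'(\A)$-coinvariants of $\cS(V'(\A)^n)$.
\item (second term identity) If $1\le k\le r$, then $\theta^t(g,\cdot,\phi)$ is regularizable, and
\[
A_0(\phi)(g)=\lim_{|t|\to\infty}\Big(\int^*_{[H]}\theta^t(g,h,\phi)\,dh-k\log|t|\cdot A_{-1}(\phi)(g)\Big)
+\frac12\Res_{s=s_0}\cE(g,s,\Psi_{\eta,\phi}).
\]
The last term belongs to the image of $A_{-1}$.
\end{enumerate}
\end{thm}

\begin{rem}
Every space of dimension less than $d(n)$ occurs as $V'$. So (3) evaluates all of these theta integrals, in the form used in \cite{KR94}. We do not study Eisenstein series at points $s_0<0$.
\end{rem}

\section{Proof of the main theorem}\label{proof}

The proof uses two computations, Propositions \ref{fourier} and \ref{unfold}, which we carry out in \S\ref{calc}. Define subspaces of the adelic representation $I_n(s_0)$ by
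\[
\cR_n={\bigotimes_v}'R_n(V_v),\qquad \cR_n^-=\sum_v R_n(V_v^-)\otimes{\bigotimes_{w\ne v}}'R_n(V_w).
\]

\subsection{Generic Fourier coefficients}
A subscript $\beta$ on an automorphic function denotes its $\beta$-th Fourier coefficient along $N$.

\begin{prop}\label{fourier}
Suppose that $k=0$ or $k>r$, and put $c=2$ or $c=1$ respectively. Let $\beta\in\Her_n(F)$ be generic, and let $\Phi=\otimes\Phi_v$ be a holomorphic section.
\begin{enumerate}
\item If $\Phi_v(s_0)=\Phi_{\phi_v}(s_0)$ for all $v$, then $\cE_\beta(1,s,\Phi)$ is holomorphic at $s_0$, with value $c\,\cI_V(\phi)_\beta(1)$. If $k=0$, this value is a non-zero constant times $\prod_{v\in S}O_\beta(\phi_v)$ for every large finite set $S$.
\item If $k=0$ and $\Phi(0)\in\cR_n^-$, then $\cE_\beta(1,0,\Phi)=0$.
\end{enumerate}
\end{prop}

By translating $\Phi$, we obtain the same statements at every $g\in G_n(\A)$.

\begin{lem}\label{nonsing}
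Let $v$ be a place at which $E$ is a field. Suppose that $k=0$, or that $k$ exceeds the Witt index of $V_v$. Let $D$ be a $G_n(F_v)$-map from $\Omega_n(V_v)$ to smooth functions on $[G_n]$. If all generic Fourier coefficients of all functions in its image vanish, then $D=0$.
\end{lem}

\begin{proof}
Let $u\in\cS(N(F_v))$ have Fourier transform supported on the generic set, and let $f$ lie in the image of $D$. By the Fourier expansion, the function $\int u(b)f(g\bn(b))\,db$ vanishes at all $g$ with trivial $v$-component. By weak approximation it vanishes identically. So the image of $D$ is singular, and it is zero by Lemma \ref{sing}.
\end{proof}

\subsection{The central point}
Let $k=0$. The map $\cE(0,\cdot)$ is $G_n(\A)$-equivariant on $I_n(0)$. Proposition \ref{fourier} and Lemma \ref{nonsing} give Theorem \ref{main} (1), and also
\begin{equation}\label{incoh}
\cE(0,\cR_n^-)=0 .
\end{equation}

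\begin{lem}\label{inter}
Let $k=0$. On $K_n$ we have $M(s)\Phi_\phi=\Phi_\phi+s\Psi+O(s^2)$ with $\Psi\in\cR_n+\cR_n^-$.
\end{lem}

\begin{proof}
We may assume that $\phi$ is factorizable. On sections that are spherical outside a finite set $S$, we have $M(s)=c(s)\bigotimes_{v\in S}M_v^*(s)$. Here $M_v^*(s)$ is the local operator, multiplied by the power of $s$ that makes it holomorphic and non-zero at $0$. Since $M(s)$ is holomorphic at $0$, so is $c(s)$. By Lemma \ref{struct} (1), $M_v^*(0)$ preserves $R_n(V_v)$. Hence $M(0)\Phi_\phi\in\cR_n$, and the Leibniz rule gives $\Psi\in\cR_n+\cR_n^-$.

By \eqref{fe}, it remains to show that $\cE(0,\cdot)$ is injective on $\cR_n$. Suppose that $\cE(0,\Phi_\phi)=0$ for some $\phi$, not necessarily factorizable. Write $\phi=\phi_S\otimes\phi^S$, with $\phi^S$ the characteristic function of a lattice. Let $x\in V(F)^n$ be such that $\beta=(x,x)$ is generic. At finitely many $v\notin S$ we translate by $\bm(a_v)$, with $a_v$ a small scalar, so that the integrals $O_\beta$ are non-zero at all $v\notin S$. Proposition \ref{fourier} (1) then gives $O_\beta(\omega(g)\phi_S)=0$ for all $g\in G_n(F_S)$. By density, this holds for every generic $\beta$ represented by $V(F_S)$. Integration over $\beta$ gives $\omega(w_ng)\phi_S(0)=0$. Thus $\Phi_\phi=0$.
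\end{proof}

\subsection{Descent}\label{descent}
Let $k\ge1$ and put $\tn=n+k$. Then $m=d(\tn)$, so the preceding subsection applies to $(V,\tn)$.

Let $\tilde\Phi$ be a standard section of $I_\tn(s)$. Its restriction $\Phi$ to $G_n(\A)$ is a standard section of $I_n(s_0+s)$, and every standard section arises in this way. Let $T(s;a,g)$ be the constant term of $\cE(s,\tilde\Phi)$ along $U_k$, evaluated at $(a,g)\in\GL_k\times G_n$ and divided by $\chi(a)|a|^{m/2}$.

The double cosets $P\backslash G_\tn/Q_k$ are indexed by $0\le j\le k$. Here $k-j$ is the dimension of the intersection of the two isotropic subspaces. For $\Re s\gg0$, unfolding gives $T=\sum_jT_j$. Before the division, $T_j$ is an Eisenstein series in $a$ induced from characters of $\GL_{k-j}\times\GL_j$ with normalized exponents $s-\frac{n+j}2$ and $-s-\frac{\tn-j}2$. It follows that, for $t\in\A_E^\times$,
\begin{equation}\label{homog}
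T_j(s;at,g)=\mu_j(t)\,|t|^{(k-2j)s-j(k-j)}\,T_j(s;a,g),
\end{equation}
where $\mu_j$ is unitary and independent of $s$. The slopes $k-2j$ are distinct, so each $T_j$ continues meromorphically. The identity coset gives $T_0$, and comparing the terms of slope $-k$ in \eqref{fe} gives $T_k$:
\begin{equation}\label{ends}
T_0=|a|^s\,\cE(g,s_0+s,\Phi),\qquad T_k=|a|^{-s}\,\cE\big(g,s_0-s,(M(s)\tilde\Phi)|_{G_n}\big).
\end{equation}

\begin{lem}\label{asymp}
For every standard section $\Phi$ of $I_n(s)$, the series $\cE(s,\Phi)$ has at most a simple pole at $s_0$. The sum $T_0+T_k$ is holomorphic at $s=0$. For fixed $a$ and $g$, as $|t|\to\infty$,
\[
T(0;at,g)=2\log|at|\cdot\Res_{s=s_0}\cE(g,s,\Phi)+(T_0+T_k)(0;1,g)+o(1).
\]
The residue vanishes if $\Phi(s_0)\in\cR_n^-$.
\end{lem}

\begin{proof}
By \eqref{homog}, for $0<j<k$ every Laurent coefficient of $T_j(s;at,g)$ at $s=0$ tends to $0$. Since $T$ is holomorphic at $0$, the polar coefficients of $(T_0+T_k)(s;at,g)$ tend to $0$ as well. They are polynomials in $\log|t|$, so they vanish.

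Let $c_0s^{-p}$ and $c_ks^{-p}$ be the terms of $T_0(s;1,g)$ and $T_k(s;1,g)$ of the largest polar order $p$ that occurs. If $p\ge1$, then $c_0+c_k=0$. If $p\ge2$, the coefficient of $s^{1-p}\log|t|$ also gives $c_0-c_k=0$, which is absurd. So $p\le1$, and the formula follows from \eqref{ends}.

If $\Phi(s_0)\in\cR_n^-$, we may choose $\tilde\Phi(0)\in\cR_\tn^-$. Then $T(0;at,g)=0$ by \eqref{incoh}, so the residue is zero.
\end{proof}

\subsection{The convergent range}
Let $k>r$. By the Hasse principle, there is a place $v$ at which $E$ is a field and $V_v$ has Witt index $r$. By Lemma \ref{asymp}, the residue at $s_0$ is an equivariant map on $I_n(s_0)$ which vanishes on $\cR_n^-$. It vanishes on $\cR_n$ by Proposition \ref{fourier} and Lemma \ref{nonsing}. So $\cE(s,\Phi_\phi)$ is holomorphic at $s_0$.

For $g\in G_n(F_v)$, we have $g\cdot\Phi_\phi-\Phi_{\omega(g)\phi}=(s-s_0)\Phi_1$ with $\Phi_1$ holomorphic. By Lemma \ref{struct} (1), $\Phi_1(s_0)\in\cR_n+\cR_n^-$. Hence $\phi\mapsto\cE(s_0,\Phi_\phi)$ is $G_n(F_v)$-equivariant. Proposition \ref{fourier} and Lemma \ref{nonsing} show that it equals $\cI_V$. This proves Theorem \ref{main} (2).

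\subsection{The second term identity}
Let $1\le k\le r$, and take $\tilde\Phi=\Phi_{\eta\otimes\phi}$, so that $\Phi=\Phi_\phi$. We compute the constant term along $U_k$ of the theta function of $\eta\otimes\phi$, which is a sum over $(x,y)\in V(F)^k\times V(F)^n$. Integration over the $\bn(b)$ in $U_k$ imposes $(x,x)=0$ and $y\in(\langle x\rangle^\perp)^n$. Integration over the substitutions $y\mapsto y+xc$ replaces the sum over $\langle x\rangle(F)^n$ by the integral over $\langle x\rangle(\A)^n$. So the constant term at $(a,g)$ is $\chi(a)|a|^{m/2}\theta^a(g,h,\phi)$.

This constant term is a finite combination of translates of the theta function, because $[U_k]$ is compact and totally disconnected. Hence $\theta^a$ is regularizable, and Theorem \ref{main} (1) gives $T(0;a,g)=2\int^*\theta^a$. By Lemma \ref{inter} and \eqref{ends},
\[
T_k(s;1,\cdot)=-\frac{A_{-1}(\phi)}{s}+A_0(\phi)-\Res_{s=s_0}\cE(s,\Psi_{\eta,\phi})+O(s).
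\]
Lemma \ref{asymp} now yields
\begin{equation}\label{key}
\int^*_{[H]}\theta^{at}(\cdot,h,\phi)\,dh=\log|at|\cdot A_{-1}(\phi)+A_0(\phi)-\frac12\Res_{s=s_0}\cE(s,\Psi_{\eta,\phi})+o(1),
\end{equation}
where $|at|=|a||t|^k$. By Lemma \ref{inter}, $\Psi_{\eta,\phi}(s_0)\in\cR_n+\cR_n^-$. The residue vanishes on $\cR_n^-$, so it lies in the image of $A_{-1}$. Taking $a=1$, we obtain Theorem \ref{main} (4).

\subsection{The first term identity}\label{first}
We take a combination of the identities \eqref{key} in which only the $x$ of rank $k$ survive. Let $L\subset V(\A)$ be a $K$-stable lattice, that is, a compact open module over the integral adeles of $E$. Let $\eta$ be the characteristic function of $L^k$. Choose a place $v\ne v_0$ at which $E$ is a field. Let $\cO$, $\varpi$ and $q$ be the integer ring, a uniformizer and the residue cardinality of $E_v$.

For each lattice $\Lambda$ with $\cO^k\subset\Lambda\subset\varpi^{-1}\cO^k$, choose $a_\Lambda\in\GL_k(E_v)$ with $\Lambda=a_\Lambda\cO^k$. If $|a_\Lambda|=q^i$, put $\mu(\Lambda)=(-1)^iq^{i(i-1)/2}$. By M\"obius inversion, the function
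\[
\eta^\sharp(x)=\sum_\Lambda\mu(\Lambda)\eta(xa_\Lambda)
\]
is supported on those $x$ whose $v$-component has rank $k$. By the $q$-binomial theorem,
\[
p(\sigma):=\sum_\Lambda\mu(\Lambda)|a_\Lambda|^{-\sigma}=\prod_{i=0}^{k-1}(1-q^{i-\sigma}).
\]
Thus $p(0)=0$ and $p'(0)\ne0$.

\begin{prop}\label{unfold}
For every $t\in\A_E^\times$,
\[
\sum_\Lambda\mu(\Lambda)\int^*_{[H]}\theta^{a_\Lambda t}(\cdot,h,\phi)\,dh=-p'(0)\,\zeta_k^*\,\cI_{V'}(\phi').
\]
\end{prop}

By \eqref{key}, the left hand side tends to $-p'(0)A_{-1}(\phi)$ as $|t|\to\infty$. This proves the identity in Theorem \ref{main} (3). The surjectivity follows from Lemma \ref{irred} (2), since at almost all places $\phi\mapsto\phi'$ preserves the characteristic functions of self-dual lattices.

\section{Calculations}\label{calc}

\subsection{Proof of Proposition \ref{fourier}}
In the odd case we may assume that $\beta=\diag(0,\beta_0)$. Let $S$ be a finite set of places outside which all data are unramified and $\beta$ (or $\beta_0$) is unimodular. Put $u=s-s_0$. The Bruhat decomposition gives
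\begin{equation}\label{euler}
\cE_\beta(1,s,\Phi)=\lambda^S(u)\Big(\prod_{v\in S}W_\beta(s,\Phi_v)+\prod_{v\in S}W'_\beta(s,\Phi_v)\Big).
\end{equation}
The second product is present only in the odd case. The factor $\lambda^S$ is the product of the unramified integrals, which we now compute.

Let $v\notin S$, and let $u\ge0$ be an integer. The spherical section at $s_0+u$ comes from a self-dual lattice in $V_v\oplus\HH^u$. By \eqref{lsw} and Hensel's lemma, its integral $W_\beta$ is the normalized number of points of the fibre over the residue field. In the odd case, \eqref{odd} shows that $W_\beta$ and $W'_\beta$ are both equal to this number for $\beta_0$. By Witt's theorem, the number is a ratio of orders of finite classical groups. These values determine a Laurent polynomial in $q_v^{-s}$. With $m_1=m-\operatorname{rank}\beta$, we obtain
\[
\lambda^S(u)=
\begin{cases}
\prod_{m_1<i\le m}L^S(2u+i,\chi_{E/F}^i)^{-1}&\text{(hermitian)},\\[3pt]
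\prod_{m_1<2i\le m}\zeta_F^S(2u+2i)^{-1}&\text{(symplectic)},\\[3pt]
\dfrac{L^S(u+m_1/2,\chi_1)}{L^S(u+m/2,\chi_V)}\prod_{m_1\le2i<m}\zeta_F^S(2u+2i)^{-1}&\text{(quadratic)}.
\end{cases}
\]
In the last line $m_1=k+1$. The character $\chi_V$ is the discriminant character of $V$, and $\chi_1$ is that of the Witt class of $V\oplus(-\beta)$. Each $L$-factor is omitted when the corresponding dimension is odd.

As $V$ is not the split binary quadratic space, $\lambda^S$ is holomorphic and non-zero at $u=0$, with one exception. If $V$ is quadratic, $k=1$ and $\chi_1=1$, it has a simple pole. In that case $r=0$, so $V\not\cong\beta\oplus\HH$. These two spaces have the same discriminant, so they differ at two or more places. At those places $V_v$ does not represent $\beta$, and $W_\beta(s_0,\Phi_v)=0$. Both sides of (1) are then zero. We exclude this case from now on.

Suppose that $V$ does not represent $\beta$. By the Hasse principle, some $V_v$ does not represent $\beta$, and both sides of (1) vanish.

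Suppose that $V$ represents $\beta$. Replacing $\phi$ by $z\phi$ changes neither side, so we may assume that the theta integral converges. Then
\[
\cI_V(\phi)_\beta(1)=\int_{[H]}\sum_{(x,x)=\beta}\phi(h^{-1}x)\,dh .
\]
Outside the odd case, write $V=\beta\oplus V_1$, and let $H_1$ be the isometry group of $V_1$. The group $H^\circ$ is transitive on the rational and adelic points of the fibre, with stabilizer $H_1^\circ$. We unfold with Tamagawa measures. The local quotient measures come from a rational gauge form, and $\lambda^S(0)$ is the volume of the integral points outside $S$ with the standard convergence factors. So the average of the sum over $[H^\circ]$ is
\[
\frac{\tau(H_1^\circ)}{\tau(H^\circ)}\,\lambda^S(0)\prod_{v\in S}O_\beta(\phi_v).
\]
This expression is $H(\A)$-invariant, so it is also the average over $[H]$. The Tamagawa number $\tau$ is $1$ for symplectic groups. It is $2$ for the non-trivial special orthogonal and unitary groups that occur here \cite{Weil82}. The group $H_1^\circ$ is trivial when $k=0$, and it is non-trivial when $k>0$ and $V$ is not symplectic. So the ratio is $1/c$, and (1) follows from \eqref{lsw} and \eqref{euler}.

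In the odd case we unfold in the same way the sum over $x'$ with $(x',x')=\beta_0$. What remains is the average over $[\Sp(x'^\perp)]$ of the sum over $x_1\in x'^\perp(F)$. If $k>0$, Siegel's mean value theorem for the symplectic group \cite{Weil82} says that this average is the value at $0$ plus the integral over $x'^\perp(\A)$. By \eqref{odd}, these give the two terms of \eqref{euler}. If $k=0$, then $x'^\perp=0$ and we obtain only the second term. The two terms of \eqref{euler} are then equal: the local constants in \eqref{odd} are Weil indices and absolute values of a rational Jacobian, so their product is $1$. This proves (1).

For (2), we may assume that $\Phi_v(0)\in R_n(V_v^-)$ at one place $v$ and that $\Phi_w(0)\in R_n(V_w)$ for $w\ne v$. In the quadratic and hermitian cases, there is a unique global space of dimension $m$ that represents $\beta$ and, in the quadratic case, has the discriminant of $V$. It differs from $V$ at an even number of places. So it differs from the collection $(V_v^-,(V_w)_{w\ne v})$ at some place, and there $W_\beta$ vanishes. In the symplectic case, $\det w_n=-\det w_{n-1}$. So the twist at $v$ changes the sign of exactly one of the two equal terms of \eqref{euler}. \qed

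\subsection{Proof of Proposition \ref{unfold}}
We may evaluate at $g=1$. Put $\tilde\phi=\eta^\sharp(\cdot\,t)\otimes\phi$, and let $z$ be given by Lemma \ref{hecke} for $(V,\tn)$. For $h\in H(\A)$, define a Schwartz function on $X(\A)^k\times V'(\A)^n$ by
\[
f_h(x,\cdot)=\Ik_X\big((\omega(h)z\tilde\phi)(x,\cdot)\big).
\]
Let $\xi(h)$ be its sum over the rational points. Only $x$ of rank $k$ contribute to $\sum_\Lambda\mu(\Lambda)\theta^{a_\Lambda t}$. Hence
\begin{equation}\label{pseudo}
z\sum_\Lambda\mu(\Lambda)\theta^{a_\Lambda t}(1,h,\phi)=\sum_{\gamma\in P_X(F)\backslash H(F)}\xi(\gamma h).
\end{equation}

We claim that $\xi$ has compact support on $P_X(F)\backslash H(\A)$. For all $h$, the function $f_h$ has three properties.
\begin{itemize}
\item[(a)] It vanishes unless $x_v$ has rank $k$.
\item[(b)] Its integrals along $X_1(\A)^k$ vanish for every line $X_1\subset X$. Indeed, they factor through $\Ik_{X_1}(\omega(h)z\tilde\phi)=0$.
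\item[(c)] $\Ik_{X'}f_h(x,\cdot)=0$ for every isotropic line $X'\subset V'$. Indeed, before $z$ is applied, this function of $h$ lies in a representation induced from a Levi subgroup with factors $\GL(X)$ and $\GL(X')$. The second factor acts with normalized exponent $n-\frac12(m-2k-1-\epsilon_0)$, which is the number $e$ for $(V,\tn)$.
\end{itemize}
There are finitely many $f_\kappa$ with $\kappa\in K$. Each is a finite sum of tensors $f_1\otimes f_2$, where all $\GL(X)(\A)$-translates of $f_1$ satisfy (a) and (b), and all $H'(\A)$-translates of $f_2$ satisfy (c). By Lemma \ref{cusp}, the theta function of $f_2$ has compact support on $[H']$.

Consider $\sum_{x\in X(F)^k}f_1(\alpha^{-1}x)$ on a Siegel set of $\GL(X)$, with diagonal coordinates $\alpha_i$ such that the $|\alpha_i/\alpha_{i+1}|$ are bounded below. If $|\alpha_1|$ is large, the sum vanishes by (b) and Poisson summation in the first row of $x$. If $|\alpha_k|$ is small, the last row of $x$ must be zero, and the sum vanishes by (a). This proves the claim.

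Thus
\[
\Xi(\sigma)=\int_{P_X(F)\backslash H(\A)}\xi(h)|\alpha(h)|^{-\sigma}\,dh
\]
is entire. By \eqref{pseudo}, $\Xi(0)$ is the left hand side of the proposition. Let $x_0\in X(F)^k$ be a basis of $X$. For $\Re\sigma>k$ and $\varphi\in\cS(V(\A)^\tn)$, put
\[
\ell_\sigma(\varphi)=\int_{\GL(X)(\A)}\cI_{V'}\big(\Ik_X\varphi(\alpha^{-1}x_0,\cdot)\big)(1)\,|\alpha|^{-\sigma}\,d\alpha .
\]
The factor $|\alpha|^n$ coming from $\Ik_X$ cancels the one in \eqref{iwasawa}. Hence $\Xi(\sigma)=\int_K\ell_\sigma(\omega(\kappa)z\tilde\phi)\,d\kappa$.

The function $h\mapsto\ell_\sigma(\omega(h)\tilde\phi)$ transforms under $P_X(\A)$ by $|\alpha|^{n+\sigma}$. So $z$ acts on it by a scalar $z(\sigma)$, which is entire in $\sigma$. At $\sigma=0$ the induced representation has the trivial representation as a quotient, so $z(0)=1$. Since $\eta^\sharp$ is $K$-invariant,
\[
\Xi(\sigma)=z(\sigma)\,\cI_{V'}(\phi')(1)\int_{\GL(X)(\A)}\eta^\sharp(\alpha^{-1}x_0t)|\alpha|^{-\sigma}\,d\alpha .
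\]
With $\eta$ in place of $\eta^\sharp$ and $t=1$, the last integral counts the sublattices of $L\cap X(\A)$. It equals $C^\sigma\prod_{i=0}^{k-1}\zeta_E(\sigma-i)$ for some $C>0$. So the integral itself is
\[
C^\sigma|t|^{-k\sigma}p(\sigma)\prod_{i=0}^{k-1}\zeta_E(\sigma-i).
\]
Its value at $\sigma=0$ is $-p'(0)\zeta_k^*$. \qed

\medskip
The proof of Theorem \ref{main} is now complete.

\section{Applications}\label{appl}

Let $W$ be a non-degenerate $(-\epsilon)$-hermitian space of dimension $n\ge1$, other than the split binary quadratic space. Let $G_W$ be its isometry group, replaced by the double cover when $G_n$ is. Let $\pi$ be an irreducible unitary cuspidal representation of $G_W(\A)$, genuine in the latter case. Its elements have compact support on $[G_W]$ \cite[I.2.9]{MW95}. Let $\omega_{W,V}$ be the Weil representation, with splitting over $G_W$ given by $\chi$. The theta lift $\Theta_V(\pi)$ is spanned by the functions
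\[
\theta(\phi_1,f)(h)=\int_{[G_W]}\theta(g,h,\phi_1)\overline{f(g)}\,dg,\qquad \phi_1\in\omega_{W,V},\ f\in\pi .
\]
We say that $\pi$ has \emph{no lift below} $V$ if $\Theta_{V_X}(\pi)=0$ for all totally isotropic $X\ne0$.

\subsection{The Rallis inner product formula}
We identify $G_n$ with the isometry group of $W\oplus(-W)$, so that $P$ is the stabilizer of the diagonal. This gives a map $\iota:G_W\times G_W\to G_n$. A change of polarization gives an isomorphism $\delta:\omega_{W,V}\otimes\overline{\omega_{W,V}}\to\cS(V(\A)^n)$. By Poisson summation,
\begin{equation}\label{double}
\theta\big(\iota(g_1,g_2),h,\delta(\phi_1\otimes\overline{\phi_2})\big)=\chi(\det g_2)\,\theta(g_1,h,\phi_1)\overline{\theta(g_2,h,\phi_2)};
\end{equation}
see \cite{Li92} and \cite[\S11]{GQT14}. Here and below, $\chi\circ\det$ is present only in the hermitian case. For $f_1,f_2\in\pi$, put
\[
\cP(A)=\int_{[G_W]^2}A(\iota(g_1,g_2))\overline{f_1(g_1)}f_2(g_2)\chi(\det g_2)^{-1}\,dg_1\,dg_2 .
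\]
The doubling zeta integral is $Z(s,\Phi,f_1,f_2)=\cP(\cE(s,\Phi))$. Petersson products on $[H]$ and $[H']$ are taken with the measures of \S\ref{norm}.

\begin{thm}\label{rallis}
\begin{enumerate}
\item Suppose that $k\ge0$ and that $\pi$ has no lift below $V$. Let $\phi=\delta(\phi_1\otimes\overline{\phi_2})$. Then $Z(s,\Phi_\phi,f_1,f_2)$ is holomorphic at $s_0$, and
\[
Z(s_0,\Phi_\phi,f_1,f_2)=c\,\langle\theta(\phi_1,f_1),\theta(\phi_2,f_2)\rangle,
\]
where $c=2$ if $k=0$ and $c=1$ if $k>0$.
\item Let $V'$ be a space of dimension $d(n)-k$ with $k\ge1$, and suppose that $\pi$ has no lift below $V'$. Put $V=V'\oplus\HH^k$. For $\phi_1,\phi_2\in\omega_{W,V'}$, there is $\phi\in\cS(V(\A)^n)$ such that $\phi'$ and $\delta(\phi_1\otimes\overline{\phi_2})$ have the same image in the $H'(\A)$-coinvariants. For any such $\phi$,
\[
\Res_{s=k/2}Z(s,\Phi_\phi,f_1,f_2)=\zeta_k^*\,\langle\theta(\phi_1,f_1),\theta(\phi_2,f_2)\rangle .
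\]
\end{enumerate}
\end{thm}

\begin{proof}
If $V$ is quadratic, then $n$ is even, so the case excluded in \S\ref{norm} does not occur. On functions of a fixed level, $\cP$ is a finite combination of evaluations at points. So it commutes with $\int^*$, with limits and with Laurent expansions.

We prove (1). By \eqref{double} applied to $V_X$, we have $\cP(\theta_X(\cdot,h,\varphi))=0$ for all $X\ne0$ and all $\varphi$. By Lemma \ref{cusp}, the function
\[
\cP(\theta(\cdot,h,\phi))=\theta(\phi_1,f_1)(h)\,\overline{\theta(\phi_2,f_2)(h)}
\]
has compact support. So its regularized integral is the Petersson product. If $k=0$ or $k>r$, we conclude by Theorem \ref{main} (1) or (2).

Let $1\le k\le r$. Since $\Theta_{V'}(\pi)=0$, the functional $\cP$ kills the image of $\cI_{V'}$. By Theorem \ref{main} (3), it kills the image of $A_{-1}$. Moreover $\cP(\theta^t)=\cP(\theta)$, since only $x=0$ contributes. We conclude by applying $\cP$ to Theorem \ref{main} (4).

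For (2), the same argument shows that $\cP(\cI_{V'}(\phi'))$ is the Petersson product. We conclude by Theorem \ref{main} (3).
\end{proof}

\subsection{Non-vanishing of theta lifts}
Fix $V$ with $k\ge0$. For factorizable data, the doubling method gives
\begin{equation}\label{basic}
Z(s,\Phi,f_1,f_2)=\frac{L^S(s+\frac12,\overline\pi\times\chi)}{b^S(s)}\prod_{v\in S}Z_v(s),\qquad
Z_v(s)=\int_{G_W(F_v)}\Phi_v(s)(\iota(g,1))\overline{\langle\pi_v(g)f_{1,v},f_{2,v}\rangle}\,dg .
\end{equation}
Here $L^S$ is the partial standard $L$-function, and $b^S$ is a product of abelian $L$-functions which is holomorphic and non-zero at $s_0$. The unfolding and the unramified computation in \cite{GPSR87,Li92} do not depend on the characteristic; see \cite{Kak20} for the doubling method over function fields.

Each $Z_v$ can be made a non-zero constant by a section supported on the open orbit. So \eqref{basic} continues $Z_v$ meromorphically. Since $\cE$ has at most a simple pole at $s_0$, it also shows that the order of the pole of $Z_v$ at $s_0$ has a maximum $a_v\ge0$ over holomorphic sections. We take the local $L$-factors for $v\in S$ to be the greatest common divisors of these integrals, as in \cite{Yam14}. Only their orders at $s_0$ matter here, so we put
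\[
\ord_{s=s_0+\frac12}L(s,\overline\pi\times\chi):=\ord_{s=s_0+\frac12}L^S(s,\overline\pi\times\chi)-\sum_{v\in S}a_v .
\]
This is the least order at $s_0$ of a global zeta integral with data unramified outside $S$. It is at least $-1$ and does not increase with $S$. We take $S$ so large that it is constant.

We say that $\pi_v$ \emph{occurs} for $V_v$ if it is a quotient of $\omega_{W_v,V_v}$.

\begin{thm}\label{criterion}
\begin{enumerate}
\item In the situation of Theorem \ref{rallis} (1), $\Theta_V(\pi)\ne0$ if and only if $\pi_v$ occurs for $V_v$ at every $v$ and $L(s,\overline\pi\times\chi)$ does not vanish at $s=\frac{k+1}2$.
\item In the situation of Theorem \ref{rallis} (2), $\Theta_{V'}(\pi)\ne0$ if and only if $\pi_v$ occurs for $V'_v$ at every $v$ and $L(s,\overline\pi\times\chi)$ has a pole at $s=\frac{k+1}2$.
\end{enumerate}
\end{thm}

We need a local lemma. Its proof combines the argument of \cite{Yam14,GQT14} with the case that we require of the Kudla--Rallis inequality for first occurrences \cite{KR05}. We again drop the place from the notation.

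\begin{lem}\label{localnv}
Suppose that $k\ge0$ and that $\pi$ occurs for $V$. Then every non-zero $G_W\times G_W$-map $I_n(s_0)\to\pi\boxtimes\pi^\vee(\chi\circ\det)$ is non-zero on $R_n(V)$.
\end{lem}

\begin{proof}
Suppose not. By Lemma \ref{struct} (2), $E$ is a field and the map factors through $\Omega_n(V'')$. So $\pi^\vee$ is a quotient of $\overline{\omega_{W,V''}}$. Hence the trivial representation of $G_W$ is a quotient of
\[
\omega_{W,V}\otimes\overline{\omega_{W,V''}}=\omega_{W,\mathbf V},\qquad \mathbf V=V\oplus(-V'').
\]
The space $\mathbf V$ has dimension $2d(n)$ and trivial character $\chi$. It is the companion of $\HH^{d(n)}$.

Let $\Theta\ne0$ be the space of $G_W$-coinvariants of $\omega_{W,\mathbf V}$, which has finite length \cite{MVW87}. The see-saw identity \cite[\S4]{GT16} identifies $\Hom_{G_W\times G_W}(\Omega_n(\mathbf V),\C)$ with the space of invariant pairings between $\Theta$ and its MVW conjugate. The MVW conjugate of an irreducible quotient of $\Theta$ is its contragredient. So there is a non-zero $G_W\times G_W$-invariant functional $\lambda$ on $R_n(\mathbf V)\subset I_n(d(n)/2)$.

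Let $\ell$ be the $G_n$-invariant functional on $I_n(d(n)/2)$ given by integration over $P\backslash G_n$. The trivial representation is not a constituent of $\Omega_n(\mathbf V)$. In the quadratic and hermitian cases this follows from Lemma \ref{sing}, since $\mathbf V$ is not split. In the symplectic case with $n\ge2$, the only singular constituent is $\det$, by Lemmas \ref{sing} and \ref{irred}. If $n=1$ in that case, then $\Omega_1(\mathbf V)=\det$. So $\ell$ vanishes on $R_n(\mathbf V)$. By Lemma \ref{struct} (2), the quotient by $R_n(\mathbf V)$ is one-dimensional. Thus $R_n(\mathbf V)=\ker\ell$.

Extend $\lambda$ linearly to $I_n(d(n)/2)$. Then $g\lambda-\lambda=c(g)\ell$ for a smooth homomorphism $c:G_W\times G_W\to\C$. The group $G_W$ is generated by transvections, reflections or quasi-reflections, hence by compact subgroups. So $c=0$, and the extension is invariant.

By \cite[Lemma 3.2]{GT16}, $I_n(s)$ has a $G_W\times G_W$-filtration with first piece $C_c^\infty(G_W)$. Its other pieces are indexed by $j\ge1$. They are induced from the stabilizers of isotropic $j$-planes, with $\GL_j$ acting by $|\det|^{s+j/2}$. Such a piece has an invariant functional only if $s+j/2=(d(n)-j)/2$, and this fails at $s=d(n)/2$. So the invariant functionals form a line, and $\lambda$ is a multiple of $\ell$. This is a contradiction.
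\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
If the global lift is non-zero, then every $\pi_v$ occurs. Theorem \ref{rallis}, with $\phi_1=\phi_2$ and $f_1=f_2$, gives a zeta integral which is non-zero at $s_0$ in case (1) and has a pole there in case (2). So the conditions are necessary.

Conversely, assume the conditions. In case (2), $\omega_{W_v,V'_v}$ is a $G_W(F_v)$-quotient of $\omega_{W_v,V_v}$, by evaluation at $0$ in the mixed model. So in both cases $\pi_v$ occurs for $V_v$. The value of $(s-s_0)^{a_v}Z_v(s)$ at $s_0$ depends only on $\Phi_v(s_0)$, and it defines a non-zero map as in Lemma \ref{localnv}. By that lemma, it is non-zero on $R_n(V_v)$.

Hence there are $\phi$, $f_1$ and $f_2$ such that the order of $Z(s,\Phi_\phi,f_1,f_2)$ at $s_0$ equals that of $L(s+\frac12,\overline\pi\times\chi)$. In case (1), this zeta integral is holomorphic by Theorem \ref{rallis}, so its value is non-zero. In case (2), its residue is non-zero. By Theorem \ref{rallis} and linearity, the theta lift is non-zero in both cases.
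\end{proof}

\end{document}
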